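\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathptmx}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\map}{map}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\bb}{\mathbb}
\newcommand{\cc}{\mathcal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\sloppy

\title{Framed motives of open pairs over a noetherian base}
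\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an infinite perfect field, the cone theorem of Garkusha, Neshitov and Panin describes the framed motive of a relative motivic sphere as a Nisnevich local homotopy cofiber. We find the range in which the theorem holds over a noetherian base $B$. If $U$ is open in a smooth quasi-projective $B$-scheme $Y$ and $n\geq\dim B$, then
$$M_{fr}(U\times T^n)\to M_{fr}(Y\times T^n)\to M_{fr}(Y/U\wedge T^n)$$
is a homotopy cofiber sequence locally in the Zariski topology. On sections over a smooth affine scheme its only defect is a cokernel in $\pi_0$. The bound on $n$ is optimal in every dimension. The proof uses linkage of framed cycles in place of strict homotopy invariance, which fails over such bases. As an application, over an infinite perfect field framed motives compute the stable motivic homotopy groups in non-negative degrees on all smooth affine schemes, with no sheafification.
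\end{abstract}

\maketitle

\section{Introduction}

Garkusha and Panin~\cite{GP} constructed framed motives out of Voevodsky's framed correspondences~\cite{V}, and used them to compute stable motivic homotopy types of smooth varieties. Their computation rests on the cone theorem of Garkusha, Neshitov and Panin~\cite[Theorem~1.1]{GNP}. For $X$ smooth over an infinite perfect field, that theorem says that
\begin{equation}\label{eq:gnp}
M_{fr}(X\times T^n\times\Gm)\to M_{fr}(X\times T^n\times\A^1)\to M_{fr}(X\times T^{n+1})
\end{equation}
is a homotopy cofiber sequence and that $M_{fr}(X\times(\A^1//\Gm)^{\wedge n})\to M_{fr}(X\times T^n)$ is a level weak equivalence, both locally in the Nisnevich topology.

The cone theorem has been extended several times. Druzhinin~\cite{Dr1} proved it, as a motivic equivalence, for open subschemes of smooth affine schemes over an infinite field (see also~\cite{BE}). Tsybyshev~\cite{Ts} treated all open pairs over an infinite perfect field. The theory was carried over to finite fields in~\cite{DK,EHKSY1}. Garkusha~\cite{Ga} recently obtained the stable form of the theorem over imperfect fields after inverting the characteristic, and strict homotopy invariance with integral coefficients over all fields is stated in~\cite{Dr2}. In these works the passage from a motivic equivalence to a local one depends on strict homotopy invariance. This property already fails over one-dimensional bases, which is why an additional topology is introduced in~\cite{DKO}. Over a general base a form of the cone theorem for Thom spaces is known after $\bb P^1$-stabilization~\cite[Theorem~3.1.3]{EHKSY2}. It gives no information about the Suslin complexes themselves.

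In this paper we work directly with these complexes, over any noetherian base $B$ of finite dimension. Let $U$ be open in a smooth $B$-scheme $Y$. As in~\cite{GNP}, write $Y//U$ for the simplicial cone with terms $Y,\ Y\sqcup U,\ Y\sqcup U\sqcup U,\ldots$\,. There is a canonical morphism of presheaves of $S^1$-spectra
$$\alpha:M_{fr}((Y//U)\times T^n)\to M_{fr}(Y/U\wedge T^n),$$
whose source is the homotopy cofiber of $M_{fr}(U\times T^n)\to M_{fr}(Y\times T^n)$. The definitions are recalled in Section~\ref{s:fr}.

\begin{theorem}[Cone theorem]\label{main}
Let $B$ be an affine noetherian scheme, let $Y\in Sm/B$ have an ample family of line bundles, and let $U\subset Y$ be open. Let $n\geq\dim B$ be an integer.
\begin{enumerate}
\item For every smooth affine $B$-scheme $V$, the map of spectra $\alpha(V)$ is injective on $\pi_0$ and bijective on $\pi_i$ for all $i>0$.
\item The morphism $\alpha$ is a level weak equivalence locally in the Zariski topology. Hence
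$$M_{fr}(U\times T^n)\to M_{fr}(Y\times T^n)\to M_{fr}(Y/U\wedge T^n)$$
is a Zariski local homotopy cofiber sequence.
\end{enumerate}
\end{theorem}

An ample family exists if $Y$ is quasi-projective or if $B$ is regular. Nothing is assumed about the singularities or the residue fields of $B$, and $Y-U$ need not be flat over $B$. Assertion~(2) is local on $B$, so there the base need not be affine. To our knowledge (2) is new whenever $\dim B>0$, and (1) is new even over $\bb C$.

\begin{corollary}\label{cor:spheres}
Let $X\in Sm/B$ have an ample family of line bundles, and let $n\geq\dim B$ and $\ell\geq1$. Locally in the Zariski topology, \eqref{eq:gnp} is a homotopy cofiber sequence and
$$M_{fr}(X\times(\A^1//\Gm)^{\wedge\ell}\times T^n)\to M_{fr}(X\times T^{\ell+n})$$
is a level weak equivalence. In particular, \cite[Theorem~1.1]{GNP} holds integrally over every field.
\end{corollary}

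One might hope to drop the condition $n\geq\dim B$. This is impossible, even for $X=B$ and in the Nisnevich topology.

\begin{theorem}[Optimality]\label{sharp}
For every $d\geq1$ there is an affine complex variety $B$ of dimension $d$ such that, for $X=B$ and $n=d-1$, the sequence~\eqref{eq:gnp} is not a Nisnevich local homotopy cofiber sequence.
\end{theorem}

Over $\bb Z$ the sequence~\eqref{eq:gnp} is a local homotopy cofiber sequence for all $X$ and all $n\geq1$. It is not one for $n=0$ and $X=\Spec\bb Z[1/p]$ (Example~\ref{ex:Z}). We do not decide whether it is one for $n<\dim B$ when $B$ is regular and $X=B$.

Part (1) of Theorem~\ref{main} allows us to remove the local fibrant replacement from the computation of~\cite{GP} on affine schemes.

\begin{theorem}\label{affine}
Let $k$ be an infinite perfect field, let $X\in Sm/k$, and let $V$ be a smooth affine $k$-scheme. For all $i\geq0$ there is a natural isomorphism
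$$\pi_i(M_{fr}(X)(V))\cong[\Sigma^\infty_{\bb P^1}(S^i\wedge V_+),\Sigma^\infty_{\bb P^1}X_+]_{SH(k)}.$$
\end{theorem}

Here is the plan of the proof of Theorem~\ref{main}. In Section~\ref{s:cycles} we trade framed correspondences to $Y$ for framed cycles on $Y\times\A^m$. The map $\alpha$ then becomes restriction of cycles to $Y-U$. In Section~\ref{s:link} we call two cycles linked if their disjoint union is a complete intersection with good behaviour at infinity. A cycle is null if it is stably connected to the empty cycle by links. The theorem then follows from two independent statements. The first is that a simplex with one null vertex is null (Proposition~\ref{p:smooth}); this is where $n\geq\dim B$ is needed. The second is that the lifts of a null cycle form a contractible simplicial poset (Proposition~\ref{p:lifts}). The argument is assembled in Section~\ref{s:proof}. Theorems~\ref{sharp} and~\ref{affine} are proved in Sections~\ref{s:sharp} and~\ref{s:affine}.

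Several tools are borrowed from elsewhere. Framed cycles are close to the normally framed correspondences of~\cite{EHKSY1,EHKSY2}. Residual ideals and their general position are standard in the theory of Euler class groups, see~\cite{BS}. The use of monic polynomials goes back to Quillen and Suslin, see~\cite{Lam}. Proposition~\ref{p:smooth} is modelled on van der Kallen's \'etale descent for $NK$~\cite{vdK}. The approach through the fibers of a restriction map follows the work of Segal and McDuff on configuration spaces~\cite{McD}.

Throughout, $B=\Spec R$ is noetherian and $Sm/B$ is the category of smooth separated $B$-schemes of finite type. An \emph{algebra} is a noetherian $R$-algebra. We write $A[\Delta^p]$ for the ring of functions on $\Delta^p_A$, and $C_*\cc F(A)=\cc F(A[\Delta^\bullet])$. Multisimplicial sets are identified with their diagonals. The henselization of an affine scheme $W$ along $Z$ is $W^h_Z$, and $Z(\phi)$ is the vanishing locus of a row of functions $\phi$.

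\section{Framed presheaves $\Fr(-,Y/U\wedge T^n)$}\label{s:fr}

Fix $n\geq0$. Let $U$ be open in $Y\in Sm/B$, and let $S=Y-U$ with its reduced structure.

\begin{definition}[\cite{V,GNP}]
For an algebra $A$, the set $\Fr_m(A,Y/U\wedge T^n)$ consists of the triples $c=(Z,\phi,g)$ of the following kind. The \emph{support} $Z\subset\A^m_A$ is closed and finite over $A$, and $(\phi,g):(\A^m_A)^h_Z\to\A^{m+n}\times Y$ is a $B$-morphism with $Z=Z(\phi)\cap g^{-1}(S)$. The suspension $\Sigma$ adds a coordinate and inserts it as the $(m+1)$st function. We abbreviate this set to $F_m(A,Y/U)$ and put $F(A,Y/U)=\colim_mF_m(A,Y/U)$. It is pointed by the empty correspondence $\emptyset$. If $U$ is empty we write $F(A,Y)$.
\end{definition}

A decomposition of the support into two disjoint closed subsets gives a decomposition $c=c_1\sqcup c_2$. Order $F(A,Y)$ by declaring $c\leq c\sqcup c'$ whenever the support of $c'$ is mapped into $U$. An element of $F(A,Y\sqcup U^{\sqcup q})$ is the same as a chain $c_0\geq\cdots\geq c_q$. Thus \emph{$F(A,Y//U)$ is the nerve of this poset}. The map
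$$\alpha:C_*F(A,Y//U)\to C_*F(A,Y/U)$$
replaces $Z$ by $Z\cap g^{-1}(S)$. For a finite pointed set $K$, let $(Y,U)\otimes K$ be the disjoint union of copies of $(Y,U)$ indexed by $K-*$. Substituting it for $(Y,U)$ turns $\alpha$ into a map of $\Gamma$-spaces. The associated map of Segal spectra is the map $\alpha$ of the Introduction.

We shall recognize weak equivalences as follows. Let $A=A_0[\Delta^r]$ and let $\cc F$ be a functor from noetherian $A$-algebras to sets. Denote by $C^r_*\cc F$ the simplicial set whose $p$-simplices are the pairs $(\theta,x)$, where $\theta:[p]\to[r]$ and $x\in\cc F(A_0[\Delta^p])$. Here $A_0[\Delta^p]$ is an $A$-algebra through $\theta$. In particular $C^0_*\cc F=C_*\cc F(A_0)$. If $\cc F$ takes values in posets, we apply $C^r_*$ to its nerve.

A morphism $f:\cc F\to\cc G$ has \emph{linear fibers} if for every $A'$ and $g\in\cc G(A')$ the fiber $\cc F_g(A'')$ admits an $A''$-module structure, functorial in the $A'$-algebra $A''$. In particular the fibers are non-empty. For posets we require this of the chains of each length.

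\begin{lemma}\label{l:linear}
If $f$ has linear fibers, then $C^r_*f$ is a weak equivalence.
\end{lemma}

\begin{proof}
It is enough to treat functors to sets. The pullback of $C^r_*f$ along a $q$-simplex $g$ is $C^q_*\cc F_g$. Multiplication by the coordinate of $\Delta^1$ deforms it onto the zero section $\Delta[q]$. A map of simplicial sets whose pullbacks along all simplices are weakly contractible is a weak equivalence, by the simplicial form of Quillen's Theorem~A \cite[Lemma~1.4.A]{Wa}.
\end{proof}

The next lemma contains the Additivity Theorem of~\cite{GP}. We give a proof because our base is not a field. Let $\sigma$ be the variant of $\Sigma$ which puts the new coordinate and the new function in the first place.

\begin{lemma}\label{l:add}
$(1)$ The endomorphism $\sigma^2$ of $F(-,Y/U)$ is $\A^1$-homotopic to the identity, naturally in $(Y,U)$.

$(2)$ The functor $(Y,U)\mapsto C_*F(A,Y/U)$ takes finite disjoint unions to products, up to homotopy equivalence.
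\end{lemma}

\begin{proof}
(1) The group $GL_m$ acts on $F_m$ by changing the coordinates and the first $m$ functions simultaneously. A matrix which involves only suspension coordinates acts trivially. Choose $\rho(\lambda)\in SL_3(\bb Z[\lambda])$ joining the identity to the cyclic permutation that moves the first coordinate to the last place. Let $\rho_j$ be $\rho$ acting on the coordinates $j,j+1,j+2$. The maps $c\mapsto\rho_1(\lambda)\cdots\rho_m(\lambda)\Sigma^2c$, for $c\in F_m$, commute with $\Sigma$ and give the homotopy.

(2) Send $(c_1,c_2)$ to the disjoint union of $\sigma^2c_1$ and the translate of $\sigma^2c_2$ by $1$ in the first coordinate. Translating by $\lambda$ instead shows that both composites with the canonical map are homotopic to $\sigma^2$.
\end{proof}

So our $\Gamma$-spaces are special, and the class of $c_1\sqcup c_2$ in $\pi_0$ is the sum of the classes of $c_1$ and $c_2$. It also follows that $M_{fr}((Y//U)\times T^n)$ is the sectionwise homotopy cofiber of $M_{fr}(U\times T^n)\to M_{fr}(Y\times T^n)$.

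\begin{lemma}\label{l:reduce}
$(1)$ If $Y$ has an ample family of line bundles, there is a smooth morphism $Y'\to Y$ with $Y'$ affine such that, for the preimage $U'$ of $U$, the maps $\alpha$ for $(Y',U')$ and $(Y,U)$ are levelwise weakly equivalent on every algebra.

$(2)$ Every smooth affine $B$-scheme is a retract of an affine scheme \'etale over $\A^e_B$ for some $e\geq1$.
\end{lemma}

\begin{proof}
(1) By the Jouanolou--Thomason theorem \cite[Proposition~4.4]{We}, some torsor $Y'\to Y$ under a vector bundle has affine total space. It has a section over each affine scheme $(\A^m_A)^h_Z$. Hence $F_m(-,Y'/U')\to F_m(-,Y/U)$ has linear fibers. The same holds for the terms of $Y'//U'\to Y//U$ and for their disjoint unions.

(2) Embed the scheme $X$ as a closed subscheme of $\A^e_B$. Points of smooth affine schemes lift along henselian pairs~\cite{El}. So the identity of $X$ extends to $(\A^e_B)^h_X\to X$, and then to an affine \'etale neighborhood of $X$.
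\end{proof}

\section{Framed cycles}\label{s:cycles}

\begin{definition}
Let $\Gamma$ be a finitely generated $A$-algebra. A \emph{cycle with $N$ equations} on $\Gamma$ is a pair $z=(I,\omega)$. Here $I\subset\Gamma$ is an ideal with $\Gamma/I$ finite over $A$, and $\omega$ is a row of $N$ generators of $I/I^2$. The support of $z$ is $|z|=V(I)$. The unit ideal gives the cycle $\emptyset$. A row $\phi\in\Gamma^N$ with $\Gamma/(\phi)$ finite over $A$ gives the cycle $[\phi]=((\phi),\phi)$.
\end{definition}

No condition is imposed on the height of $I$. Cycles can therefore be restricted to quotients of $\Gamma$ and base changed along any $A\to A'$. Two cycles with disjoint supports have a union $z\sqcup z'$, of which they are \emph{summands}. If $\phi\equiv\omega\bmod I^2$, then $I/(\phi)$ is an idempotent ideal, so it is generated by an idempotent. Hence, when $[\phi]$ is defined,
\begin{equation}\label{eq:residual}
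\phi\equiv\omega\bmod I^2\quad\Longleftrightarrow\quad[\phi]=z\sqcup z'\ \text{ for some }z'.
\end{equation}
The \emph{residual} cycle $z'$ is unique.

For the rest of this section $Y$ is affine, with an \'etale map $y:Y\to\A^e_B$. Let $G_m(A,Y/U)$ be the set of pairs $(Z,\psi)$, where $Z\subset Y\times\A^m_A$ is closed and finite over $A$, and $\psi$ is a row of $e+m+n$ functions on $(Y\times\A^m_A)^h_Z$ with $Z=Z(\psi)\cap(S\times\A^m_A)$. The suspension inserts the new coordinate after the first $e+m$ functions. Define $G(A,Y/U)$, the poset $G(A,Y)$, its nerve $G(A,Y//U)$ and the map
$$\alpha_G:C_*G(A,Y//U)\to C_*G(A,Y/U)$$
as for $F$.

\begin{lemma}\label{l:retract}
There are maps $a:F(-,Y/U)\to G(-,Y/U)$ and $b:G(-,Y/U)\to F(-,Y/U)$, natural in $U$, which identify supports compatibly with their maps to $Y$ and respect disjoint unions. They give morphisms $\alpha\to\alpha_G\to\alpha$ whose composite is a weak equivalence on both source and target.
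\end{lemma}

\begin{proof}
Let $c=(Z,\phi,g)$ and $W=(\A^m_A)^h_Z$, and let $Z'\subset Y\times\A^m_A$ be the graph of $g|_Z$. The \'etale map
$$Y\times W\to\A^e\times W,\qquad(p,x)\mapsto(v,x),\quad v=y(p)-y(g(x)),$$
identifies $(Y\times\A^m_A)^h_{Z'}$ with $(\A^e\times W)^h_{0\times Z}$. In these coordinates the projection to $Y$ is a map $p(v,x)$ with $p(0,x)=g(x)$. Put $a(c)=(Z',(v,\phi))$.

Choose $w:Y\to\A^k$ so that $(w,y)$ is a closed immersion and $k+e$ is even. Given $(Z,\psi)\in G_m(A,Y/U)$, consider the \'etale map
$$\A^k\times Y\times\A^m_A\to\A^{k+e+m}_A,\qquad(\xi,p,x)\mapsto(\xi+w(p),y(p),x).$$
It is a closed immersion on $0\times Z$, so it identifies the henselizations along $0\times Z$ and along its image. Let $b(Z,\psi)$ be the correspondence supported on this image, with functions $(\xi,\psi)$ and with the map $p$ to $Y$.

On the henselization of $\A^k\times\A^e\times W\times\A^1_\lambda$ along $0\times Z\times\A^1$, take the ambient coordinates
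$$\bigl(\xi+\lambda w(p(v,x)),\ v+\lambda y(g(x)),\ x\bigr),$$
the functions $(\xi,v,\phi)$ and the map $p(\lambda v,x)$ to $Y$. The coordinates are \'etale, being triangular, and they embed $Z\times\A^1$ as a graph. We obtain a natural $\A^1$-homotopy from $\sigma^{k+e}c$ to $ba(c)$. It respects disjoint unions and does not change the map from the support to $Y$, so it respects the order. Now apply Lemma~\ref{l:add}(1).
\end{proof}

Let $\Cyc_m(A,S)$ be the set of cycles with $e+m+n$ equations on $\cc O(S\times\A^m_A)$, and let $\Cyc(A,S)$ be the colimit over the suspensions. A pair $(Z,\psi)$ determines the cycle whose ideal and generators are given by $\psi|_{S\times\A^m_A}$. This makes sense because henselization along $Z$ does not change the infinitesimal neighborhoods of $Z$.

\begin{lemma}\label{l:jets}
The map $C_*G(A,Y/U)\to C_*\Cyc(A,S)$ is a weak equivalence.
\end{lemma}

\begin{proof}
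Let $z=(I,\omega)$, and let $\psi$ be any row of functions on $(Y\times\A^m_A)^h_{|z|}$ whose restriction to $S\times\A^m_A$ is congruent to $\omega$ modulo $I^2$. By Nakayama's lemma this restriction generates $I$. So the fiber over $z$ consists of all such rows. They form a coset of a module, and Lemma~\ref{l:linear} applies for each $m$.
\end{proof}

\section{Linkage of framed cycles}\label{s:link}

Let $\Lambda$ be an $R$-algebra with elements $t_0,\ldots,t_l$ such that $\Lambda$ is finite over $R[t_0,\ldots,t_l]$. The $t_i$ may be algebraically dependent, or even zero. Choose finitely many generators $w$ of $\Lambda$ over $R[t_0,\ldots,t_l]$ and integral equations $w^k+a_1(t)w^{k-1}+\cdots+a_k(t)=0$ for them. Fix $c\geq1$ with $\deg a_i<ic$ in all these equations. Give the $t_i$ weight $1$ and the generators $w$ weight $c$.

Let $\Gamma$ be a quotient of $\Lambda_A=\Lambda\otimes_RA$. An element of $\Gamma$ has \emph{degree $<\delta$} if it is an $A$-linear combination of monomials of weight $<\delta$. It is \emph{$t_i$-monic of degree $\delta\geq1$} if it is the sum of $t_i^\delta$ and an element of degree $<\delta$.

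\begin{lemma}\label{l:monic}
$(1)$ If $P_i\in\Gamma$ is $t_i$-monic for $i=0,\ldots,l$, then $\Gamma/(P_0,\ldots,P_l)$ is finite over $A$. If $t_0=0$ in $\Gamma$, then $P_0$ may be omitted.

$(2)$ If $\Gamma/I$ is finite over $A$, then every class modulo $I^2$ contains $t_i$-monic elements of all large degrees.
\end{lemma}

\begin{proof}
(1) The graded ring associated with the degree filtration of the quotient is generated over $A$ by the $t_i$ and the $w$. All of them are nilpotent in it.

(2) As $\Gamma/I^2$ is finite over $A$, the ideal $I^2$ contains monic polynomials in $t_i$ over $A$ of all large degrees. Add one of them to a representative.
\end{proof}

\begin{notation}\label{setting}
Until the end of Section~\ref{s:lifts} we fix $\Lambda$ as above and an ideal $J\subset\Lambda$ containing $t_0$. We put $\bar\Lambda=\Lambda/J$ and $N=l+1$. All cycles have $N$ equations. We assume that
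\begin{itemize}
\item[$\diamond$] $J$ is contained in no minimal prime of $\Lambda$;
\item[$\diamond$] $\Lambda$ is finite over a polynomial $R$-algebra in at most $N-\dim R$ variables.
\end{itemize}
\emph{Suspension} replaces $\Lambda$ and $J$ by $\Lambda[t_{l+1}]$ and $J[t_{l+1}]$, and a cycle $(I,\omega)$ by $(I+(t_{l+1}),(\omega,t_{l+1}))$. It preserves these assumptions.
\end{notation}

\begin{definition}
A row in $\bar\Lambda_A^N$ is \emph{standard} if $l$ of its entries, in some order, are $t_1$-monic, \dots, $t_l$-monic. The remaining entry is called \emph{spare}. A row is \emph{admissible} if it is obtained from a standard one by a matrix in the elementary group $E_N(\bar\Lambda_A)$. Two cycles $z,z'$ on $\bar\Lambda_A$ are \emph{linked} if $z\sqcup z'=[\phi]$ for an admissible row $\phi$. A cycle is \emph{null} if some iterated suspension of it is connected to $\emptyset$ by a finite chain of links.
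\end{definition}

By Lemma~\ref{l:monic}(1), $[\phi]$ is defined for every admissible $\phi$. Links are preserved by base change, by suspension, and by permutations and elementary transformations of the equations. They are also preserved by the translations $u\mapsto u+a$, $a\in A$, of a suspension variable $u$. Hence the same operations preserve null cycles.

\begin{lemma}\label{l:raise}
For any $\delta$, an admissible row can be written as $\gamma\psi$, where $\gamma\in E_N(\bar\Lambda_A)$ and $\psi$ is a standard row whose monic entries have degree $\geq\delta$.
\end{lemma}

\begin{proof}
Take a standard row with monic entries $P_1,\ldots,P_l$ and spare entry $f$. By Lemma~\ref{l:monic}, adding a suitable element of $(P_1,\ldots,P_l)$ to $f$ makes it $t_i$-monic of degree $\geq\delta$. This is an elementary transformation. The new row is standard, with $P_i$ as its spare entry. Do this for $i=1,\ldots,l$ in turn.
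\end{proof}

\begin{lemma}\label{l:liftlink}
Let $\mathfrak a\subset A$ be an ideal and let $z$ be a cycle on $\bar\Lambda_A$. If the reduction of $z$ modulo $\mathfrak a$ is linked to $z_0'$, then $z$ is linked to a cycle with reduction $z_0'$.
\end{lemma}

\begin{proof}
Let $z=(I,\omega)$. The $A$-module $M=(\mathfrak a\bar\Lambda_A+I^2)/I^2$ is finitely generated. So for some $\delta$ all its elements are represented by elements of $\mathfrak a\bar\Lambda_A$ of degree $<\delta$. Write the row defining the given link as $\gamma_0\psi_0$, as in Lemma~\ref{l:raise} for this $\delta$. Lift $\gamma_0$ to $\gamma\in E_N(\bar\Lambda_A)$, and $\psi_0$ to a standard row $\psi$ with the same degrees. Then $\gamma^{-1}\omega-\psi\in M^N$. Correcting $\psi$ by elements of $\mathfrak a\bar\Lambda_A$ of degree $<\delta$, we keep it standard and get $\gamma\psi\equiv\omega\bmod I^2$. The residual of $z$ in $[\gamma\psi]$ has reduction $z_0'$.
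\end{proof}

\section{Moving lemmas}\label{s:moving}

\begin{lemma}\label{l:local}
If $A$ is local, then every cycle on $\bar\Lambda_A$ is linked to $\emptyset$.
\end{lemma}

\begin{proof}
Let $z=(I,\omega)$ with $\omega=(\omega_0,\ldots,\omega_l)$. For $i\geq1$ choose a $t_i$-monic $\phi_i\equiv\omega_i\bmod I^2$. The ring $\bar\Lambda_A/(\phi_1,\ldots,\phi_l)$ is semilocal. Choose $\phi_0\equiv\omega_0\bmod I^2$ equal to $1$ at each of its maximal ideals not containing $I$. Then the residual of $z$ in $[\phi]$ is empty.
\end{proof}

\begin{lemma}\label{l:finite}
Let $A=A_0[s]$ and let $z=(I,\omega)$ be a cycle on $\bar\Lambda_A$. If $\bar\Lambda_A/I$ is finite over $A_0$, then $z$ is null.
\end{lemma}

\begin{proof}
Let $u=t_{l+1}$ be the suspension variable. Let $(I_1,\omega_1)$ be obtained from $(I,\omega)$ by the homomorphism $\bar\Lambda_A\to\bar\Lambda_A[u]$, $s\mapsto s+u$. The ring $\bar\Lambda_A[u]/I_1$ is a polynomial ring in $s$ over a finite $A_0$-algebra, so it is finite over $A$. Lift the $l+1$ entries of $\omega_1$ to a row $P$ of elements which are $t_1$-monic, \dots, $t_{l+1}$-monic. Then $(P)=I_1I_2$, with $I_2$ comaximal to $I_1$.

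Choose $f$ with $f\equiv u\bmod I_1^2$ and $f\equiv1\bmod I_2$. The row $(P,f)$ is standard and generates $I_1+(u)=I+(u)$. Modulo the square of this ideal it equals $(\omega_1,u)$. Since $\omega_1\equiv\omega\bmod u$, an elementary transformation takes $[P,f]$ to the suspension of $z$.
\end{proof}

\begin{proposition}\label{p:poly}
If $A=R[s_1,\ldots,s_r]$, then every cycle on $\bar\Lambda_A$ is null.
\end{proposition}

\begin{proof}
Let $R\langle s\rangle$ be the localization of $R[s]$ at the monic polynomials. Then $\dim R\langle s\rangle\leq\dim R$, because a prime of $R[s]$ of height $\dim R+1$ strictly contains $\mathfrak m[s]$ for a maximal ideal $\mathfrak m$, and so contains a monic polynomial. Let $\Theta\subset A$ be the set of polynomials with leading coefficient $1$ for the lexicographic order $s_r>\cdots>s_1$. Then $\Theta^{-1}A=R\langle s_1\rangle\cdots\langle s_r\rangle$ has dimension at most $\dim R$. By Notation~\ref{setting}, the ring $\Theta^{-1}\Lambda_A$ has dimension at most $N$. It is flat over $\Lambda$, so none of its minimal primes contains $J$. Therefore
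\begin{equation}\label{eq:dim}
\dim\Theta^{-1}\bar\Lambda_A<N.
\end{equation}

Let $z=(I,\omega)$. We choose $\phi_0,\ldots,\phi_l$ successively so that
\begin{itemize}
\item[$\diamond$] $\phi_i$ is $t_i$-monic and $\phi_i\equiv\omega_i\bmod I^2$;
\item[$\diamond$] $\phi_i$ avoids the primes $\mathfrak p_1,\ldots,\mathfrak p_k$ which are minimal over $(\phi_0,\ldots,\phi_{i-1})$ and do not contain $I$.
\end{itemize}
To do so, pick $b_j\in I^2$ lying outside $\mathfrak p_j$ and inside all the other $\mathfrak p_{j'}$. Pick a $t_i$-monic lift $f$ of $\omega_i$ of degree larger than the degrees of all the $b_j$. Then add to $f$ those $b_j$ for which $f\in\mathfrak p_j$.

By induction, a prime containing $\phi_0,\ldots,\phi_i$ but not $I$ has height at least $i+1$. The row $\phi$ is standard. Let $z'=(I',\omega')$ be the residual of $z$ in $[\phi]$. Every prime containing $I'$ has height at least $N$, so by~\eqref{eq:dim} the ideal $I'$ contains an element of $\Theta$. If $r=0$, this means that $z'=\emptyset$. Otherwise the element becomes monic in $s_1$ after a substitution $s_i\mapsto s_i+s_1^{M^{i-1}}$, $i\geq2$, with $M$ large. Then $z'$ is null by Lemma~\ref{l:finite}, and so is $z$.
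\end{proof}

\begin{proposition}\label{p:smooth}
Let $A$ be a smooth $R$-algebra, let $s=(s_1,\ldots,s_r)$, and let $z$ be a cycle on $\bar\Lambda_{A[s]}$. If $z|_{s=0}$ is null, then $z$ is null.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:reduce}(2) we may assume that $A$ is \'etale over a polynomial $R$-algebra $R_1$. After suspending, Lemma~\ref{l:liftlink} lifts a chain of links from $z|_{s=0}$ to $\emptyset$. So we may also assume that $z|_{s=0}=\emptyset$. Write $z=(I,\omega)$. By Nakayama's lemma, $I$ contains a polynomial $q\in A[s]$ with $q(0)=1$. We shall show that $z$ is, stably, a base change of a cycle over a polynomial $R$-algebra.

By Zariski's Main Theorem there are a finite $R_1$-subalgebra $\bar A\subset A$ and an ideal $\mathfrak d\subset\bar A$ such that $\Spec A=\Spec\bar A-V(\mathfrak d)$. Choose $\mu\geq1$ so that $\mathfrak d^\mu$ multiplies every coefficient of $q$ into $\mathfrak d$. The graph of $\Spec A\to\Spec\bar A$ is closed in $\Spec(\bar A\otimes_{R_1}A)$. It is also open, because $A$ is \'etale over $R_1$. Its idempotent $\epsilon$ vanishes on $V(\mathfrak d\otimes A)$, so
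$$\epsilon=\sum_{j=1}^ka_j\otimes b_j,\qquad a_j\in\mathfrak d^\mu,\quad b_j\in A,\quad\sum_ja_jb_j=1.$$

Let $s^{(1)},\ldots,s^{(k)}$ be new $r$-tuples of variables. Put $R_2=R_1[s^{(1)},\ldots,s^{(k)}]$ and $A_2=A\otimes_{R_1}R_2$. Let $(I_1,\omega_1)$ be the base change of $z$ along the $A$-algebra map
$$\theta:A[s]\to A_2,\qquad s\mapsto\textstyle\sum_ja_js^{(j)}.$$
The element $\theta(q)\in I_1$ lies in $\bar A\otimes_{R_1}R_2$ and is congruent to $1$ modulo $\mathfrak d$. Hence $A_2/(\theta(q))=(\bar A\otimes_{R_1}R_2)/(\theta(q))$ is finite over $R_2$, and so is $\bar\Lambda_{A_2}/I_1$.

Write $A=R_1[u_1,\ldots,u_h]/\mathfrak k$, and let $\bar u\in A^h$ be the image of $u$. As $A$ is \'etale, the differential $\mathfrak k/\mathfrak k^2\to\bigoplus_iA\,du_i$ is bijective. Choose $\nu_i\in\mathfrak k$ mapping to $du_i$. Let $I_2\subset\bar\Lambda_{R_2}[u]$ be the preimage of $I_1$, and let $\omega_2$ be a lift of $\omega_1$. Then $z_2=(I_2,(\omega_2,\nu))$ is a cycle over $R_2$ on the $h$-fold suspension of $\bar\Lambda$. It is null by Proposition~\ref{p:poly}.

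Now base change $z_2$ along $R_2\to A[s]$, $s^{(j)}\mapsto b_js$. We have $A_2\otimes_{R_2}A[s]=(A\otimes_{R_1}A)[s]$, and $\theta$ becomes the map $a\mapsto a\otimes1$, $s\mapsto\epsilon s$. On the part $\epsilon=0$ the resulting cycle is empty, since $z|_{s=0}=\emptyset$. On the part $\epsilon=1$ we have $u=\bar u$, and $\theta$ becomes the identity. So the base change of $I_2$ is $I+(u-\bar u)$. Moreover,
$$\omega_2\equiv\omega\bmod(u-\bar u),\qquad\nu\equiv u-\bar u\bmod(u-\bar u)^2.$$
A translation of $u$ and an elementary transformation take this null cycle to the $h$-fold suspension of $z$.
\end{proof}

\section{The poset of lifts of a cycle}\label{s:lifts}

Let $A_0$ be an algebra, let $A=A_0[\Delta^r]$, and let $z$ be a cycle on $\bar\Lambda_A$. For a noetherian $A$-algebra $A'$, let $\cc N_z(A')$ be the set of cycles on $\Lambda_{A'}$ whose restriction to $\bar\Lambda_{A'}$ is the base change of $z$. Order it by letting $x\leq x_1$ if $x$ is a summand of $x_1$. In this section a homotopical statement about a functor to posets refers to the geometric realization of its $C^r_*$.

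\begin{proposition}\label{p:lifts}
If $z$ is connected to $\emptyset$ by a chain of links, then $\cc N_z$ is weakly contractible.
\end{proposition}

\begin{proof}
The poset $\cc N_\emptyset$ has the least element $\emptyset$, so $C^r_*\cc N_\emptyset\simeq\Delta[r]$. By induction we may assume that $z\sqcup z'=[\bar\phi]$, with $\bar\phi$ admissible and $\cc N_{z'}$ weakly contractible.

\emph{Step 1: bounded cycles.} Let $J_\delta(A')\subset\Lambda_{A'}$ be the $A'$-span of the elements of $J$ of degree $<\delta$. Call a cycle $(I,\omega)$ on $\Lambda_{A'}$ \emph{$\delta$-bounded} if $J\Lambda_{A'}\subset J_\delta(A')+I^2$. This property passes to base changes and to summands. Every cycle has it for large $\delta$, since $\Lambda_{A'}/I^2$ is a noetherian $A'$-module. So $\cc N_z$ is the increasing union of the subfunctors $\cc N^\delta_z$ of $\delta$-bounded cycles, and likewise for $z'$.

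For each $\delta$ write $\bar\phi=\bar\gamma\bar\psi$ as in Lemma~\ref{l:raise}. Lift $\bar\gamma$ to $\gamma\in E_N(\Lambda_A)$, and lift the monic entries of $\bar\psi$ to monic elements of the same degrees. Lift the spare entry to a $t_0$-monic element of degree $\geq\delta$; this is possible because $t_0\in J$. Call the resulting row $\psi$, and put
$$\cc P_\delta(A')=\gamma\bigl(\psi+J_\delta(A')^N\bigr).$$
By Lemma~\ref{l:monic}(1), every $\phi\in\cc P_\delta(A')$ defines a cycle $[\phi]$, and this cycle restricts to $[\bar\phi]$. We need two facts.
\begin{itemize}
\item[(a)] Let $x=(I,\omega)$ be a $\delta$-bounded cycle whose restriction is a summand of $[\bar\phi]$. Then the rows $\phi\in\cc P_\delta$ such that $x$ is a summand of $[\phi]$ form a non-empty coset of a module, functorially in the algebra.
\item[(b)] For every $\delta$ there is $\delta'$ such that $[\phi]$ is $\delta'$-bounded for all $A'$ and all $\phi\in\cc P_\delta(A')$.
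\end{itemize}
For (a), note that the entries of $\gamma^{-1}\omega-\psi$ lie in $J\Lambda_{A'}+I^2=J_\delta(A')+I^2$, and use~\eqref{eq:residual}. For (b), note that all these rows are specializations of a single row over a polynomial $A$-algebra in finitely many variables.

\emph{Step 2: the incidence poset.} Put
$$\cc L_\delta=\{(\phi,x,x')\in\cc P_\delta\times\cc N_z\times\cc N_{z'}\ :\ [\phi]=x\sqcup x'\}.$$
Triples with the same $\phi$ are ordered by their second entries, and other triples are incomparable. The projection $p_\delta:\cc L_\delta\to\cc N_z$ preserves the order, and $p'_\delta:\cc L_\delta\to\cc N_{z'}$ reverses it.

A lift to $\cc L_\delta$ of a chain in $\cc N_z$ is just a row $\phi\in\cc P_\delta$ such that the largest member of the chain is a summand of $[\phi]$. Indeed, the residuals then restrict to $z'$ automatically. By (a) and Lemma~\ref{l:linear}, and by symmetry, the maps
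\begin{equation}\label{eq:incidence}
p_\delta^{-1}(\cc N_z^\delta)\to\cc N_z^\delta,\qquad(p'_\delta)^{-1}(\cc N_{z'}^\delta)\to\cc N_{z'}^\delta
\end{equation}
are weak equivalences. In particular $\cc N_z$ is non-empty.

\emph{Step 3: the contraction.} Let $f$ be a map from a finite complex to $\cc N_z$. It lands in some $\cc N_z^\delta$, so by~\eqref{eq:incidence} it is homotopic to $p_\delta g$ for a map $g$ to $\cc L_\delta$. Choose $\varepsilon\geq\delta'$ so large that $p'_\delta g$ is null-homotopic in $\cc N^\varepsilon_{z'}$. By (b), the whole image of $p'_\delta$ lies in $\cc N^\varepsilon_{z'}$. Put
$$\cc M=\{(\phi,x,x',\chi)\in\cc L_\delta\times\cc P_\varepsilon\ :\ [\chi]=[\phi]\sqcup y\text{ for some }y\},$$
ordered with $\phi$ and $\chi$ fixed. By (a), (b) and Lemma~\ref{l:linear}, the projection $\cc M\to\cc L_\delta$ is a weak equivalence. So $g$ lifts, up to homotopy, to a map $\tilde g$ to $\cc M$.

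The cycle $y$ restricts to $\emptyset$, because $[\chi]$ and $[\phi]$ have the same restriction. Hence there is a map of posets
$$\iota:\cc M\to(p'_\varepsilon)^{-1}(\cc N^\varepsilon_{z'}),\qquad(\phi,x,x',\chi)\mapsto(\chi,x\sqcup y,x').$$
The map $p'_\varepsilon\iota\tilde g\simeq p'_\delta g$ is null-homotopic in $\cc N^\varepsilon_{z'}$. By~\eqref{eq:incidence}, $\iota\tilde g$ is null-homotopic. Finally, $x\leq x\sqcup y$, so $f\simeq p_\delta g\simeq p_\varepsilon\iota\tilde g$ is null-homotopic.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: reductions.} Both assertions pass to retracts of $\alpha$. If $Y$ is a retract of $Y_1$, then $(Y,U)$ is a retract of the pair formed by $Y_1$ and the preimage of $U$. So by Lemma~\ref{l:reduce} we may assume that $Y$ is affine, with an \'etale map $y:Y\to\A^e_B$, $e\geq1$.

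If $n=0$, then $R$ is artinian and the connected components of $Y$ are irreducible. By Lemma~\ref{l:add}(2), the components disjoint from $U$ contribute a direct factor on which $\alpha$ is the identity. So for $n=0$ we may assume that $U$ is dense in $Y$.

By Zariski's Main Theorem, $Y$ is a dense open subscheme of a scheme $\bar Y$ finite over $\A^e_B$. Let $\bar U$ be the closure of $U$ in $\bar Y$ and let $\bar S=\bar Y-U$, both reduced. There are functions $t_0,\ldots,t_{e+n-1}$ on $\bar Y$ which define a finite map to $\A^{e+n}_B$ and satisfy $t_0|_{\bar S}=0$. For $n\geq1$, take $(0,y_1,\ldots,y_e,0,\ldots,0)$. For $n=0$, the image of $\bar S$ in $\A^e_B$ has dimension $<e$. Work separately over each point of $B$. After Nagata's change of coordinates, a polynomial $t_0$ monic in $y_e$ vanishes on this image, and we take $(t_0,y_1,\ldots,y_{e-1})$.

Let $\Lambda=\cc O(\bar U)$, and let $J$ be the ideal of the scheme $\bar U\cap\bar S$. The assumptions of Notation~\ref{setting} hold with $N=e+n$, because $U$ is dense in $\bar U$ and $e\leq N-\dim R$. The support of a cycle $z\in\Cyc_m(A,S)$ is finite over $A$, hence closed in $\bar S\times\A^m_A$. So we may regard $z$ as a cycle on $\bar S\times\A^m_A$. Denote by $\bar z$ its restriction to $(\bar U\cap\bar S)\times\A^m_A$. It is a cycle on the $m$-fold suspension of $\bar\Lambda_A$.

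\emph{Step 2: fibers.} Let $A$ be any algebra, and let
$$\beta:C_*G(A,Y//U)\to C_*\Cyc(A,S)$$
be the composite of $\alpha_G$ with the weak equivalence of Lemma~\ref{l:jets}. We claim that \emph{the pullback of $\beta$ along an $r$-simplex $z$ is weakly contractible if $\bar z$ is null.}

This pullback is the colimit over $m$ of the simplicial sets $C^r_*\cc N^h_z$, where $\cc N^h_z\subset G_m(-,Y)$ is the subposet of elements with image $z=(I,\omega)$. For large $m$ the cycle $\bar z$ is connected to $\emptyset$ by links. By Proposition~\ref{p:lifts}, it suffices to show that restriction to $\bar U$, as a map $\cc N^h_z\to\cc N_{\bar z}$, has linear fibers.

Let $x=(I',\omega')\in\cc N_{\bar z}(A')$. As $\bar Y=\bar U\cup\bar S$, every preimage of $x$ has support $Z=|x|\cup|z|$. The part of $Z$ over $\bar U$ is $|x|$ and the part over $\bar S$ is $|z|$. In particular $Z$ lies over $Y$. By Nakayama's lemma, the preimages of $x$ are the rows $\psi$ on $(Y\times\A^m_{A'})^h_Z$ such that
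$$\psi\equiv\omega'\bmod I'^2\ \text{ over }\bar U,\qquad\psi\equiv\omega\bmod I^2\ \text{ over }\bar S.$$
The two congruences agree over $\bar U\cap\bar S$, where both $x$ and $z$ restrict to $\bar z$. So they have a common solution, and the solutions form a coset of a module. In either poset, a chain amounts to its largest member together with a flag of open and closed subsets of $|x|$ lying over $U$. Hence the fibers over chains have the same form. This proves the claim.

Now let $A$ be smooth over $R$. By Proposition~\ref{p:smooth}, $\bar z$ is null as soon as one of its vertices is. So the simplices $z$ with $\bar z$ null form a union of connected components of $C_*\Cyc(A,S)$, and it contains the base point. By the claim and \cite[Lemma~1.4.A]{Wa}, $\beta$ is a weak equivalence over this union. Thus the homotopy fiber of $\alpha_G$ over the base point is weakly contractible. By Lemma~\ref{l:retract}, so is the homotopy fiber of
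\begin{equation}\label{eq:zero}
\alpha:C_*F(A,Y//U)\to C_*F(A,Y/U).
\end{equation}

\emph{Step 3: the monoids $\pi_0$ of both sides of~\eqref{eq:zero} are groups.} Let $U'$ be $\emptyset$ for the source and $U$ for the target. Let $c\in F_m(A,Y/U')$, write $a(c)=(Z,\psi)$, and put $l=e+m+n-1$. Let $I\subset\cc O(\bar Y\times\A^m_A)$ be the ideal of the scheme $Z(\psi)\cap((Y-U')\times\A^m_A)$.

Choose a row $\phi\equiv\psi\bmod I^2$ on $\bar Y\times\A^m_A$ such that each $\phi_i$ is $t_i$-monic, of degree $d_i$ say, and $\phi_0=1$ over $\bar Y-Y$. For $\phi_0$, first use the Chinese remainder theorem, and then add a monic polynomial in $t_0$ of large degree which lies in $I^2$ and has no constant term. Then $Z(\phi)$ is finite over $A$ and lies over $Y$. The element of $G_m(A,Y/U')$ defined by $\phi$ is $x_1\sqcup x_2$, where $x_1$ has support $Z$ and is joined to $a(c)$ by the straight line homotopy.

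The straight line from $\phi$ to $(t_0^{d_0}+1,t_1^{d_1},\ldots,t_l^{d_l})$ consists of rows of monic elements whose zeroth entry is $1$ over $\bar Y-Y$. So it is an $\A^1$-homotopy in $G_m(-,Y/U')$. The zeros of its end point lie over $U$, because $t_0|_{\bar S}=0$. The end point is therefore $\emptyset$ in $G(A,Y/U)$, and is $\geq\emptyset$ in $G(A,Y)$. Applying $b$, we see that $b(x_2)$ is inverse to $c$ in $\pi_0$.

\emph{Step 4: conclusion.} By Lemma~\ref{l:add}(2) and Step~3, both $\Gamma$-spaces are very special. So their Segal spectra are $\Omega$-spectra \cite[Theorem~4.2]{BF}, with zeroth spaces as in~\eqref{eq:zero}. Assertion~(1) now follows from Step~2.

Let $A$ be a local ring of a smooth $B$-scheme. Passing to the filtered colimit, we see that \eqref{eq:zero} is a map of grouplike spaces which is injective on $\pi_0$ and bijective on the higher homotopy groups. By Lemma~\ref{l:local} and the claim of Step~2, $\beta$ is surjective on $\pi_0$. By Lemma~\ref{l:retract}, so is~\eqref{eq:zero}. Thus the zeroth level of $\alpha$ is a weak equivalence on Zariski stalks, for every pair as in the theorem. The $j$th level is the diagonal of the zeroth levels for the pairs $(Y,U)\otimes(S^j)_q$, $q\geq0$. This proves~(2).
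\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spheres}]
The first assertion is the case $(Y,U)=(X\times\A^1,X\times\Gm)$ of the theorem. The map in the second assertion is the composite of the maps
$$M_{fr}(X_j\times(\A^1//\Gm)\times T^{n+\ell-j-1})\to M_{fr}(X_j\times T^{n+\ell-j}),\qquad0\leq j<\ell,$$
where $X_j=X\times(\A^1//\Gm)^{\wedge j}$. Apply the theorem to each term of the simplicial scheme $X_j$ and take diagonals.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{s:sharp}

We use a theorem of Srinivas~\cite{Sr}. Let $R$ be the homogeneous coordinate ring of a smooth, projectively normal complex variety $H$ of dimension $d-1\geq1$ with $H^{d-1}(H,\cc O(1))\neq0$. Then some smooth closed point $x\in\Spec R$ has a non-zero class in $K_0(R)$. Such cones were used in~\cite{BS}, in an example due to Bhatwadekar, Mohan Kumar and Srinivas, to show that Nori's homotopy question for complete intersections needs a smoothness hypothesis.

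\begin{proof}[Proof of Theorem~\ref{sharp}]
For $d\geq2$, let $R$ and $x$ be as above, with $H\subset\bb P^d$ a smooth hypersurface of degree $d+2$. For $d=1$, let $R=\bb C[u^2,u^3]$, and let $x$ be any smooth closed point; its class in $\operatorname{Pic}R=\bb C$ is non-zero. Put $B=\Spec R$, and let $R^h$ be the henselization at the vertex. We show that
$$\alpha:M_{fr}((\A^1//\Gm)\times T^{d-1})(R^h)\to M_{fr}(T^d)(R^h)$$
is not surjective on $\pi_1$.

Let $c=(Z,\phi)\in\Fr_m(A,T^d)$. The Koszul complex of $\phi$ is a bounded complex of flat $A$-modules with finitely generated homology. So it is perfect over $A$, and has a class $\kappa(c)\in K_0(A)$. This class is compatible with base change and suspension, and it is additive on disjoint unions. We obtain a map $\kappa$ from $M_{fr}(T^d)(A)$ to the Eilenberg--Mac~Lane spectrum of $K_0(A[\Delta^\bullet])$.

If $c$ comes from $(Z',\phi',g)\in\Fr_m(A,\A^1\times T^{d-1})$, then the Koszul complex of $\phi'$ is already perfect over $A$. That of $c$ is the cone of its endomorphism $g$, so $\kappa(c)=0$. Thus $\kappa\alpha=0$, and it is enough to find a loop over $R^h$ on which $\kappa$ is non-zero.

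Local parameters at $x$ define $c_x\in\Fr_0(R,T^d)$ with $\kappa(c_x)=[x]$. Let $c\in\Fr_0(R[\lambda],T^d)$ be its base change along the homothety $R\to R[\lambda]$, which sends a homogeneous element $f$ to $\lambda^{\deg f}f$. Then $c(0)=\emptyset$ and $c(1)=c_x$. Over $R^h$ both ends are empty, so $c$ becomes a loop.

Put $\bar K(A)=K_0(A[\Delta^\bullet])/K_0(A)$. The connecting map $\pi_1\bar K(R)\to K_0(R)$ sends $\kappa(c)$ to $\pm[x]\neq0$. On the other hand, $\bar K(R)\to\bar K(R^h)$ is an isomorphism. Indeed, by excision and localization~\cite[\S7]{TT}, non-connective $K$-theory is homotopy cartesian on the square formed by $\Spec R$, $\Spec R^h$ and the complements of the vertex in them. The same holds after multiplying by $\Delta^q$. The two complements are regular, so their $K$-theory is homotopy invariant. It follows that $\kappa(c)\neq0$ in $\pi_1K_0(R^h[\Delta^\bullet])$.
\end{proof}

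\begin{remark}
The invariant $\kappa$ also shows that $\alpha(V)$ need not be surjective on $\pi_0$ in Theorem~\ref{main}(1). Take the pair $(\A^1,\Gm)$ over a field, $n=0$, and a non-principal point on a smooth affine curve $V$, framed by a local parameter.
\end{remark}

\begin{example}\label{ex:Z}
Let $B=\Spec\bb Z$, $X=\Spec\bb Z[1/p]$, $n=0$ and $A=\bb Z_{(p)}^h$. For a framed correspondence from $\Delta^q_A$ to an $X$-scheme, the scheme $Z(\phi)$ is finite and flat over $\Delta^q_A$, and $p$ is invertible on it. So it is empty, and the first two terms of~\eqref{eq:gnp} vanish on $A$.

The third term does not. Let $O_q$ be the localization of $A[\Delta^q]$ at $1+pA[\Delta^q]$. The Koszul complex of an element of $\Fr(A[\Delta^q],X\times T)$ is acyclic over $O_q$. Its determinant is a line bundle on $\Delta^q_A$ trivialized over $O_q$, and so defines an element of $O_q^\times/A^\times$. The function $1-p\lambda$ defines a loop in $C_*\Fr(A,X\times T)$. The connecting map $\pi_1(O_\bullet^\times/A^\times)\to A^\times$ sends the determinant of this loop to $(1-p)^{\pm1}\neq1$.
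\end{example}

\section{Proof of Theorem~\ref{affine}}\label{s:affine}

Consider the $\infty$-category of smooth affine $k$-schemes and tangentially framed correspondences~\cite{EHKSY1}. Let $\cc D$ be the stable symmetric monoidal $\infty$-category of additive $\A^1$-invariant presheaves of spectra on it. It has compact generators $h(Y)$, with $\map(h(Y),E)=E(Y)$ and $h(Y)\otimes h(Y')=h(Y\times Y')$. Let $\bb G$ be the reduced part of $h(\Gm)$. For a Nisnevich square $Q$ of smooth affine schemes, let $C_Q$ be the total cofiber of $h(Q)$. Let $L$ be the localization of $\cc D$ which kills all the $C_Q$. We use three known results.
\begin{itemize}
\item[(i)] For smooth affine $Y$ and $V$ there is a natural equivalence $M_{fr}(Y)(V)\simeq h(Y)(V)$. This is the comparison of \cite[Corollaries~2.2.20 and~2.3.25]{EHKSY1} when $Y$ is \'etale over an affine space, and it extends to retracts.
\item[(ii)] The functor $-\otimes\bb G$ is fully faithful on $\cc D$. On generators this is the schemewise Cancellation Theorem \cite[Theorem~A(1)]{AGP}, transported by (i) as in \cite[\S3.5]{EHKSY1}.
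\item[(iii)] Inverting $\bb G$ in $L\cc D$ gives $SH(k)$. This is the Reconstruction Theorem (\cite[\S3.5]{EHKSY1}, \cite[Theorem~2.1]{BE}). Affine schemes and affine squares suffice for Nisnevich descent by~\cite{AHW}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{affine}]
By the proof of Lemma~\ref{l:reduce}(1) we may assume that $X$ is affine. Call $E\in\cc D$ \emph{discrete} if every $E(V)$ has homotopy only in degree $0$.

Every $C_Q$ is discrete. Indeed, let $Q$ be given by an \'etale map of pairs $(Y',U')\to(Y,U)$. Then $F(-,Y'/U')=F(-,Y/U)$, because lifts along \'etale maps extend uniquely from the support to its henselization. By Theorem~\ref{main}(1) with $n=0$, the map of connective spectra $M_{fr}(Y'//U')(V)\to M_{fr}(Y//U)(V)$ is injective on $\pi_0$ and bijective on the higher homotopy groups. By (i), its cofiber is $C_Q(V)$. It follows that every retract of $C_Q\otimes h(W)=C_{Q\times W}$, with $W$ smooth affine, is discrete too.

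Let $\bb T$ be the reduced part of $h(\bb P^1\times\bb P^1-\Delta)$, where $\Delta$ is the diagonal. This affine surface is covered by two copies of $\A^2$ which meet in $\Gm\times\A^1$. The covering gives a map $\tau:\bb G[1]\to\bb T$ whose cofiber has the form $C_{Q_0}$. For a compact object $P$, put
$$\Phi(P,E)=\colim_j\map\bigl(P\otimes\bb G^{\otimes j}[j],\,E\otimes\bb T^{\otimes j}\bigr),$$
with transition maps $-\otimes\tau$. The $j$th term of $\Phi(h(V),C_Q)$ has homotopy only in degree $-j$, so the colimit is zero. Hence $\Phi(P,E)=0$ for all compact $P$ and all $E$ with $LE=0$.

It follows that $\Phi(P,E)$ does not change when each $E\otimes\bb T^{\otimes j}$ is replaced by $L(E\otimes\bb T^{\otimes j})$. Indeed, let $E_j$ be the fiber of this localization map. The map from the $j$th term to the colimit of the fibers factors through $\Phi(P\otimes\bb G^{\otimes j}[j],E_j)=0$. Since $L\tau$ is an equivalence, (iii) identifies $\Phi(h(V),h(X))$ with the spectrum of maps from $\Sigma^\infty_{\bb P^1}V_+$ to $\Sigma^\infty_{\bb P^1}X_+$.

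The map from the zeroth term of this colimit to the $j$th is the composite
\begin{align*}
h(X)(V)&\to\map\bigl(h(V)\otimes\bb G^{\otimes j}[j],\,h(X)\otimes\bb G^{\otimes j}[j]\bigr)\\
&\to\map\bigl(h(V)\otimes\bb G^{\otimes j}[j],\,h(X)\otimes\bb T^{\otimes j}\bigr).
\end{align*}
The first arrow is an equivalence by (ii). The cofiber of $h(X)\otimes\tau^{\otimes j}$ is an iterated extension of the shifted discrete objects
$$\bigl(h(X)\otimes\bb G^{\otimes a}\otimes C_{Q_0}\otimes\bb T^{\otimes(j-1-a)}\bigr)[a],\qquad0\leq a<j.$$
So the cofiber of the second arrow has homotopy only in the negative degrees $a-j$. The composite is therefore bijective on $\pi_i$ for all $i\geq0$, and the theorem follows from (i).
\end{proof}

\end{document}
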